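\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\mathrm{co}}

\begin{document}
\begin{center}ON COMPACT APPROXIMATIONS OF DEFINABLE SETS\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
ABSTRACT. We settle the conjecture of Gabrielov and Vorobjov on the homotopy type of compact approximations of definable sets. It holds in all dimensions when the approximating family is monotone in both of its parameters, and it fails if monotonicity is omitted. We also remove the compactness hypothesis from the real Toda theorem of Basu and Zell. The same argument gives singly exponential bounds for the Betti numbers of sets defined by Pfaffian formulas with any fixed number of quantifier alternations.
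\end{quote}

\section{Introduction}
Several basic tools of o-minimal topology, such as descent along a projection, work well only for closed or open sets. This paper deals with the problem of replacing an arbitrary definable set by a compact one, keeping control of both its homotopy type and its description.

The standard construction is due to A.~Gabrielov and N.~Vorobjov \cite{GV}. Let $G$ be a definably compact set. Two definable families $\{S_\delta\}$ and $\{S_{\delta,\eps}\}$ of closed subsets of $G$, with $0<\delta,\eps<1$, \emph{represent} a set $S$ if
\begin{itemize}
\item[(i)] $S_\delta$ grows as $\delta$ decreases, and $S=\bigcup_\delta S_\delta$;
\item[(ii)] $S_{\delta,\eps}$ grows with $\eps$, and $S_\delta=\bigcap_\eps S_{\delta,\eps}$;
\item[(iii)] for each $\delta$, all sufficiently small $\delta'$ and all $\eps'$, the set $S_{\delta',\eps'}$ is a neighbourhood of $S_\delta$ in $G$.
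\end{itemize}
We call the representation \emph{monotone} if moreover
\begin{itemize}
\item[(iv)] $S_{\delta,\eps}$ grows as $\delta$ decreases.
\end{itemize}
For $0<\eps_0\ll\delta_0\ll\cdots\ll\eps_m\ll\delta_m\ll1$ consider the compact set
$$T=S_{\delta_0,\eps_0}\cup\cdots\cup S_{\delta_m,\eps_m}.$$
Over the reals, \cite[Thm.~1.10]{GV} gives epimorphisms from the homotopy and homology groups of $T$ onto those of $S$ in degrees up to $m$. It gives more in the \emph{constructible case}, where the families come from a quantifier-free formula on replacing $h>0$ by $h\geq\delta$ and $h=0$ by $|h|\leq\eps$. In that case the groups are isomorphic in degrees below $m$, and $T\simeq S$ if $m\geq\dim S$. It is conjectured in \cite[Rem.~1.11]{GV} that the same is true for general representations. S.~Basu, Gabrielov and Vorobjov \cite{BGV} treated dimension two by triangulating monotone families. To our knowledge the higher dimensions have remained open.

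In Section \ref{s:hom} we prove the following, in any o-minimal expansion of a real closed field.

\begin{teo}\label{t:GV}
Suppose that $S$ is given by a monotone representation. Then the inclusion $S\cap T\subset T$ is a definable homotopy equivalence and the inclusion $S\cap T\subset S$ is $m$-connected. In particular, the homotopy and homology groups of $T$ and $S$ are isomorphic in degrees below $m$. If $m\geq\dim S$ then $T$ and $S$ are definably homotopy equivalent.
\end{teo}

Condition (iv) is not listed in \cite{GV}, but it holds in the constructible case and is preserved by unions, intersections and images. Without it the conjecture fails for every $m\geq2$, already in the plane (see Remark \ref{r:ex}).

A second place where compactness has been an obstacle is complexity theory over the reals. Let $\mathrm{PH}_\R$ be the polynomial hierarchy in the Blum--Shub--Smale model \cite{BCSS}. Let $\#\mathrm{P}^\dagger_\R$ be the class of functions which send an input to the Poincar\'e polynomial of the fibre over it of a set decidable in polynomial time, the fibre lying in a space of polynomial dimension. Basu and T.~Zell \cite{BZ} proved an analogue of Toda's theorem, $\mathrm{PH}^c_\R\subset\mathrm{P}_\R^{\#\mathrm{P}^\dagger_\R}$. Here the superscript $c$ restricts the hierarchy to closed conditions and to quantifiers over compact sets. They left open whether this restriction can be removed. In Section \ref{s:quant} we remove it.

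\begin{teo}\label{t:toda}
Fix $\nu$. Given a prenex sentence of the ordered field $\R$ with real coefficients and $\nu$ blocks of quantifiers, one can compute in polynomial time a quantifier-free formula defining a set $Z$, in such a way that the truth of the sentence can be read in polynomial time from the Betti numbers of $Z$. Consequently
$$\mathrm{PH}_\R\subset\mathrm{P}_\R^{\#\mathrm{P}^\dagger_\R},$$
with a single call to the oracle.
\end{teo}

The reduction does not use quantifier elimination, so it also yields the following bound. We write $b(X)$ for the sum of the Betti numbers of $X$.

\begin{teo}\label{t:pf}
For each $\nu$ there is a constant $c$ with the following property. Let $X$ be defined by a prenex formula with $\nu$ blocks of quantifiers and $n\geq2$ variables in all. Suppose that its quantifier-free part is a Boolean combination of sign conditions on $s$ Pfaffian functions on $\R^n$, with a common chain of order $\ell$ and degree $(\alpha,\beta)$, where $s,\alpha,\beta\geq1$. Then
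$$b(X)\leq(2s\alpha\beta)^{((\ell+1)n)^c}.$$
\end{teo}

Bounds of this kind were obtained in \cite{GVZ} for open or closed conditions on a cube, and in \cite{GV} for one block of quantifiers. The recent preprint \cite{alt} concerns formulas with a quantifier alternation, and we claim no priority for the cases treated there. As for Theorem \ref{t:toda}, M.~Schaefer and D.~\v{S}tefankovi\v{c} \cite{SS} showed that in the Turing model the levels of the real hierarchy do not change when the quantifiers are bounded. This relies on estimates in terms of the bit size of the coefficients, which are not available for real inputs.

Our method is the transfer approach that E.~Baro \cite{Ba} used for the o-minimal LS-category and for homotopy types of definable groups. One triangulates, retracts each set onto its core, and concludes that a homotopical statement does not depend on the model. In \cite{Ba} this serves to pass from an arbitrary model to the reals. Here we first go up to an elementary extension in which the small parameters are actual elements. There we triangulate sets that depend on them, add still smaller parameters, and finally come back. No triangulation of a whole family is needed.

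\section{Notation and preliminaries}
Throughout, $\mathcal R$ is an o-minimal expansion of a real closed field $R$. Definable means definable with parameters, and \emph{compact} means closed and bounded. A definable set and its realization in an elementary extension are denoted by the same letter. We use freely the triangulation and trivialization theorems, and the fact that the frontier of a nonempty definable set has smaller dimension than the set \cite{vD}.

An \emph{equivalence} is a definable homotopy equivalence. For $c\geq0$, an inclusion $X\subset Y$ is \emph{$c$-connected} if, at all base points, it induces bijections on the o-minimal $\pi_k$ for $k<c$ and a surjection for $k=c$. For $c<0$ the condition is empty.

Let $K$ be a finite closed simplicial complex and $X$ a union of open simplices of $K$. The \emph{core} $\co(X)$ is the subcomplex of the barycentric subdivision spanned by the barycentres lying in $X$. The \emph{star} $N(X)$ is the union of the open simplices of the subdivision having a vertex in $\co(X)$. It is an open neighbourhood of $X$.

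\begin{fact}\label{f:transfer}
\emph{(a) \cite[Ch.~III, \S1]{DK}} The linear homotopy in each simplex is a strong deformation retraction of $N(X)$ onto $\co(X)$. It preserves every union of open simplices of $K$ which contains $X$, and the trace on $N(X)$ of every closed subcomplex of $K$.

\emph{(b) \cite[\S\S3--4]{BO}, \cite[Ch.~III, \S\S4--5]{DK}} The definable homotopy sets and groups of pairs of finite closed simplicial complexes over $R$ are naturally isomorphic to the classical ones of their real realizations.
\end{fact}

Clearly $\co(X\cap Y)=\co(X)\cap\co(Y)$. If $X$ and $Y$ are closed in $X\cup Y$ then also $\co(X\cup Y)=\co(X)\cup\co(Y)$, because a chain of simplices of $X\cup Y$ lies in $X$ as soon as its largest member does. So, as in \cite{Ba}, we can triangulate finitely many definable sets simultaneously and replace them by the real realizations of their cores. It follows that being $c$-connected and being an equivalence are invariant under elementary extensions. It also follows that the next statements, classical for CW complexes, hold for definable sets.

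\begin{fact}\label{f:conn}
\emph{(a)} Let $X\subset Y\subset Z$. If both inclusions are $c$-connected, so is $X\subset Z$. If $X\subset Y$ is $(c-1)$-connected and $X\subset Z$ is $c$-connected, then $Y\subset Z$ is $c$-connected.

\emph{(b)} Let $X$ and $Y$ be closed in $X\cup Y$. If $X\cap Y\subset X$ is $c$-connected, or an equivalence, then so is $Y\subset X\cup Y$.

\emph{(c)} Let $X$ be the union of closed subsets $X_0,\ldots,X_m$ and let $Y\subset X$. If $Y\cap\bigcap_{i\in I}X_i\subset\bigcap_{i\in I}X_i$ is an equivalence for each nonempty $I$, then so is $Y\subset X$.
\end{fact}

A property holds \emph{for small} $\eta=(\eta_1,\ldots,\eta_r)$ if it holds for all sufficiently small positive $\eta_r$, then all sufficiently small positive $\eta_{r-1}$ (depending on $\eta_r$), and so on. This is the meaning of $0<\eta_1\ll\cdots\ll\eta_r\ll1$. For a definable property it is a first-order condition.

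For a tuple $a$ in an elementary extension, $R\langle a\rangle$ is the model generated by $a$. A tuple $\eta$ is \emph{infinitesimal over $R$} if each $\eta_i$ is positive and smaller than all positive elements of $R\langle\eta_{i+1},\ldots,\eta_r\rangle$. Subtuples of infinitesimal tuples are infinitesimal. By o-minimality, an $R$-definable property holds for an infinitesimal $\eta$ if and only if it holds for small $\eta$ in $R$. Thus all infinitesimal $r$-tuples have the same type over $R$. By trivialization and Fact \ref{f:transfer}, the same criterion applies to connectivity and to Betti numbers in definable families.

We finish with three lemmas on definable families.

\begin{lema}\label{l:slide}
\emph{(a)} Let $\{Y_t\}_{t\in[u,v]}$ be a monotone and definably trivial family. Then the inclusion between $Y_u$ and $Y_v$ is an equivalence.

\emph{(b)} Let $\{Y_{\xi',t,\xi''}\}$ be an $R$-definable family which is monotone in $t$, and let $(\xi',u,v,\xi'')$ be infinitesimal over $R$. Then the inclusion between $Y_{\xi',u,\xi''}$ and $Y_{\xi',v,\xi''}$ is an equivalence.
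\end{lema}
\begin{proof}
(a) Say the family increases, and let $\widehat Y$ be its total space. By triviality each fibre inclusion $Y_t\to\widehat Y$ is an equivalence. The maps $x\mapsto(x,t)$ form a homotopy from $Y_u\to\widehat Y$ to the composite $Y_u\subset Y_v\to\widehat Y$.

(b) The family is trivial over an $R$-definable set containing all infinitesimal tuples. By (a), it is enough to show that $(\xi',t,\xi'')$ is infinitesimal for every $t\in[u,v]$. This is clear for $(t,\xi'')$. Suppose it is known for $(\zeta,t,\xi'')$, where $\zeta$ is a final segment of $\xi'$, and let $w$ be the coordinate of $\xi'$ preceding $\zeta$. An $R$-definable function $f$ which is positive at one infinitesimal tuple is positive and continuous on a cell containing all of them. Hence the minimum of $f(\zeta,t,\xi'')$ over $t\in[u,v]$ is a positive element of $R\langle\zeta,u,v,\xi''\rangle$, and so it exceeds $w$. Therefore $(w,\zeta,t,\xi'')$ is infinitesimal.
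\end{proof}

\begin{lema}\label{l:limit}
Let $\{Z_t\}_{0<t<1}$ be an increasing definable family of compact sets, let $Z_0=\bigcap_tZ_t$, and let $Y\supset Z_0$ be definable. Then $Z_0\subset Y\cap Z_t$ is an equivalence for small $t$.
\end{lema}
\begin{proof}
Put $\widehat Z_t=\{(x,u):0\leq u\leq t,\ x\in Z_u\}$ and $\widehat Y_t=\widehat Z_t\cap(Y\times R)$. Choose $t_0$ such that the families $Z_t$ and $\widehat Y_t$ are trivial over $(0,t_0]$, and let $0<t\leq t_0$. The set $\widehat Z_t$ is compact. Indeed, its part over each $[a,t]$ with $a>0$ is compact by triviality, and a limit point $(x,0)$ has $x\in Z_u$ for all $u>0$. Increasing $u$ deforms $\widehat Y_t$ onto $(Y\cap Z_t)\times\{t\}$. So it suffices to show that $Z_0\times\{0\}\subset\widehat Y_t$ is an equivalence.

Triangulate $\widehat Z_t$ compatibly with these two sets, and let $N$ be the star of $Z_0\times\{0\}$. By compactness $\widehat Z_{t'}\subset N$ for some $0<t'<t$. Consider
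$$Z_0\times\{0\}\subset\widehat Y_{t'}\subset N\cap\widehat Y_t\subset\widehat Y_t.$$
The composite of the first two inclusions is an equivalence by Fact \ref{f:transfer}(a). The composite of the last two is an equivalence by Lemma \ref{l:slide}(a). Hence all three are equivalences.
\end{proof}

The third lemma is a quantitative form, for infinitesimal parameters, of a theorem of A.~Dolich \cite{Do} on compact sets with no point in a small model (see also \cite{PP}).

\begin{lema}\label{l:abs}
Let $C\subset R^n$ be a compact definable set of dimension at most $k$, and let $\{Z_\eta\}$ be a definable family of closed subsets of $C$. Suppose that for $\eta$ infinitesimal over $R$ the set $Z_\eta$ has no point in $R^n$. If the concatenation $(\eta^0,\ldots,\eta^k)$ is infinitesimal over $R$, then $Z_{\eta^0}\cap\cdots\cap Z_{\eta^k}=\emptyset$.
\end{lema}
\begin{proof}
Given a one-parameter definable family $W_t\subset C$, let $\lim W$ be the set of $x$ such that $(x,0)$ is in the closure of $\bigcup_{t>0}W_t\times\{t\}$. It is compact. If all $W_t$ have dimension less than $k$ then so has $\lim W$, because $\lim W\times\{0\}$ lies in the frontier of a set of dimension at most $k$. By compactness, every definable open set containing $\lim W$ contains $W_t$ for small $t$.

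The boundary $\partial_\eta$ of $Z_\eta$ in $C$ is the frontier of $C\setminus Z_\eta$, so it has dimension less than $k$. Take its limit in $\eta_1$, then in $\eta_2$, and so on. We obtain a compact definable $L\subset C$ of dimension less than $k$ (empty if $k=0$), such that every definable open $U\supset L$ contains $\partial_\eta$ for small $\eta$.

Such a $U$ also contains $Z_\eta$ for small $\eta$. Indeed, let $\eta$ be infinitesimal. Each of the finitely many definably connected components of $C\setminus U$ misses $\partial_\eta$. It also has a point in $R^n$, which is not in $Z_\eta$. Hence it misses $Z_\eta$.

We conclude by induction on $k$. The compact set $W=C\cap Z_{\eta^1}\cap\cdots\cap Z_{\eta^k}$ is disjoint from $L$. For $k=0$ this is trivial, and for $k>0$ it is the induction hypothesis for the family $Z_\eta\cap L$. The hypothesis of the lemma and the definition of $L$ are first-order. So we may apply the previous paragraph in $R\langle\eta^1,\ldots,\eta^k\rangle$, with $U$ the complement of $W$. This gives $Z_{\eta^0}\cap W=\emptyset$.
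\end{proof}

\section{The homotopy type of compact approximations}\label{s:hom}
In this section we fix a monotone representation of $S$. We consider pairs $(\eps_i,\delta_i)$, indexed by a finite interval of integers, whose concatenation is infinitesimal over $R$. We write
$$A_i=S_{\delta_i,\eps_i},\qquad B_i=S\cap A_i,\qquad B_I=S\cap\bigcap_{i\in I}A_i,\qquad B^I=\bigcup_{i\in I}B_i.$$
First we show that the points of $T$ outside $S$ do not affect its homotopy type.

\begin{prop}\label{p:inside}
Let $T=A_0\cup\cdots\cup A_m$. Then $S\cap T\subset T$ is an equivalence.
\end{prop}
\begin{proof}
Let $I\subset\{0,\ldots,m\}$ be nonempty, with least element $i$. The family
$$Z_t=S_{\delta_i,t}\cap\bigcap_{l\in I\setminus\{i\}}A_l$$
is defined over $R\langle\delta_i,\eps_{i+1},\ldots,\delta_m\rangle$, and $\eps_i$ is infinitesimal over this model. By (i) and (ii), $Z_0\subset S_{\delta_i}\subset S$. Lemma \ref{l:limit}, with $Y=S$ and with $Y=G$, shows that $Z_0\subset S\cap Z_{\eps_i}$ and $Z_0\subset Z_{\eps_i}$ are equivalences. Hence so is $B_I\subset\bigcap_{l\in I}A_l$, and Fact \ref{f:conn}(c) applies.
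\end{proof}

The next proposition is the main step. Two consecutive sets $A_j$ and $A_i$ contain a common smaller set which behaves like either of them, much as a degeneracy does in a simplicial space. Each use of this set gains one degree of connectivity.

\begin{prop}\label{p:conn}
Let $J\neq\emptyset$, and suppose that every element of $J$ is smaller than every element of $I$. Then $B_J\cap B^I\subset B_J$ is $(|I|-1)$-connected.
\end{prop}
\begin{proof}
We use induction on $|I|$, for all $J$ at once. There is nothing to prove if $I=\emptyset$. Otherwise let $j=\max J$, $i=\min I$, $I'=I\setminus\{i\}$ and $q=|I'|$. By (ii) and (iv), the set $E=S_{\delta_i,\eps_j}$ is contained in $A_j\cap A_i$. Put
$$X=B_J,\qquad Y=X\cap A_i,\qquad Z=X\cap E,$$
so that $Z\subset Y\subset X$. Let $X'$, $Y'$, $Z'$ be their intersections with $B^{I'}$. All these sets are closed in $S$. We must show that $Y\cup X'\subset X$ is $q$-connected.

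\medskip
\noindent\emph{Claim: $Z\cup X'\subset X$ is an equivalence.}

\medskip
Granted the claim, we argue as follows. By induction $X'\subset X$ is $(q-1)$-connected, and by the claim so is $X'\subset Z\cup X'$. By induction applied to $J\cup\{i\}$ and $I'$, the inclusion $Y'\subset Y$ is $(q-1)$-connected. By Fact \ref{f:conn}(b), so is $X'\subset Y\cup X'$. Now Fact \ref{f:conn}(a), applied to
$$X'\subset Z\cup X'\subset Y\cup X',$$
shows that $Z\cup X'\subset Y\cup X'$ is $(q-1)$-connected. Apply it again to
$$Z\cup X'\subset Y\cup X'\subset X,$$
whose composite is an equivalence. We obtain that $Y\cup X'\subset X$ is $q$-connected.

\medskip
\noindent\emph{Proof of the Claim.} Let $W$ be either $B_{J\setminus\{j\}}$ or $B_{J\setminus\{j\}}\cap B^{I'}$. It involves only parameters smaller than $\eps_j$ or larger than $\delta_i$. The family $W\cap S_{t,\eps_j}$ is monotone in $t$ by (iv). Lemma \ref{l:slide}(b), with $u=\delta_j$ and $v=\delta_i$, shows that $W\cap E\subset W\cap A_j$ is an equivalence. That is, $Z\subset X$ and $Z'\subset X'$ are equivalences. Since $Z'=Z\cap X'$, Fact \ref{f:conn}(b) shows that $Z\subset Z\cup X'$ is an equivalence, and the claim follows.
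\end{proof}

\begin{proof}[Proof of Theorem \ref{t:GV}]
By transfer we may take $(\eps_0,\delta_0,\ldots,\eps_m,\delta_m)$ infinitesimal over $R$. Let $R'$ be the model it generates. The first assertion is Proposition \ref{p:inside}.

Triangulate $G$ in $R'$ compatibly with $S$ and $T$, and let $C\subset S$ be the core of $S$. By Fact \ref{f:transfer}(a), the pair $(S,S\cap T)$ deformation retracts onto $(C,C\cap T)$. Let $k=\dim S$ and consider the family
$$Z_{\eps,\delta}=C\setminus\mathrm{int}_G(S_{\delta,\eps})$$
of closed subsets of $C$. By (i) and (iii), it has no point in $R'$ when $(\eps,\delta)$ is infinitesimal over $R'$. Choose $k+1$ new pairs $(\eps_j,\delta_j)$, with $-k-1\leq j\leq-1$, whose concatenation is infinitesimal over $R'$. Put $T'=T\cup A_{-1}\cup\cdots\cup A_{-k-1}$. Lemma \ref{l:abs} gives $C\subset T'$.

Add the sets $B_{-1},B_{-2},\ldots$ to $S\cap T$ one at a time. Each step has the form $B^I\subset B^I\cup B_j$ with $j<\min I$ and $|I|\geq m+1$. It is $m$-connected by Proposition \ref{p:conn} and Fact \ref{f:conn}(b). Hence $S\cap T\subset S\cap T'$ is $m$-connected. Now we have inclusions of pairs
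$$(C,C\cap T)\subset(S\cap T',S\cap T)\subset(S,S\cap T).$$
A definable map of a disc of dimension at most $m$ into the last pair can be deformed into the first one. It then lies in the middle pair, where it can be deformed into $S\cap T$. Therefore $S\cap T\subset S$ is $m$-connected. The assertion on homology follows by Whitehead's theorem.

Finally, if $m\geq\dim S$ then $(C,C\cap T)$ is an $m$-connected simplicial pair of dimension at most $m$. Hence $C\cap T$ is a deformation retract of $C$, and $S\cap T\subset S$ is an equivalence.
\end{proof}

Our isomorphisms are induced by inclusions, whereas the epimorphisms of \cite{GV} are defined through an auxiliary simplicial model. In homology the latter are then isomorphisms too, being epimorphisms between isomorphic finitely generated abelian groups.

The theorem applies in particular to projections, for which \cite{GV} gives epimorphisms.

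\begin{cor}
Let $G=G_1\times G_2$ and let $\pi:G\to G_1$ be the projection. If $m\geq\dim\pi(S)$ then $\pi(T)$ and $\pi(S)$ are definably homotopy equivalent.
\end{cor}
\begin{proof}
The families $\pi(S_\delta)$ and $\pi(S_{\delta,\eps})$ form a monotone representation of $\pi(S)$. Condition (ii) holds by compactness and (iii) because $\pi$ is open.
\end{proof}

\begin{obs}\label{r:ex}
Condition (iv) cannot be dropped. In $G=[0,1]^2$ take
\begin{align*}
S_\delta&=([\delta,1]\times\{0\})\cup([0,1]\times[\delta,1]),\\
S_{\delta,\eps}&=S_\delta\cup([2\delta,1]\times[0,\eps])\cup(\{\delta\}\times[0,\eps]).
\end{align*}
Conditions (i) and (ii) are clear, and (iii) holds for $\delta'<\delta/2$. The set $S=G\setminus\{(0,0)\}$ is convex. For every $m\geq1$ the open rectangle $(\delta_1,2\delta_1)\times(\eps_0,\delta_0)$ is disjoint from $T$. However, its horizontal sides lie in $A_0$ and its vertical sides lie in $A_1$. Hence $H_1(T)\neq0$. Thus a hypothesis such as (iv) has to be understood even in dimension two.
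\end{obs}

\section{Compact approximations and quantifiers}\label{s:quant}
In this section $R=\R$ and homology has rational coefficients. We write $\tilde b_i$ for the reduced Betti numbers, with $\tilde b_{-1}(\emptyset)=1$. We fix continuous definable functions $f_1,\ldots,f_s$ on $\R^n$, and a set $X\subset\R^{n_0}$ defined by
$$Q_1y_1\cdots Q_\nu y_\nu\ F(x,y_1,\ldots,y_\nu).$$
Here the $y_i$ are blocks of variables, the $Q_i$ are quantifiers, and $F$ is a Boolean combination of sign conditions on the $f_j$. Adding a dummy variable if necessary, we assume $n_0\geq1$.

\begin{deff}
A \emph{basic function} has the form $\pm f_j(c_1v_1,\ldots,c_nv_n)+c_0$ or $c_1v_1+c_0$. The $v_i$ are variables and the $c_i$ are Laurent polynomials with integer coefficients in positive parameters $\eta$. A \emph{term of depth $\nu$} is an expression
$$g(x;\eta)=\mu_1\cdots\mu_\nu\ h(x,z_1,\ldots,z_\nu;\eta),$$
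where $\mu_i$ is the minimum or the maximum over $z_i\in[-1,1]^{k_i}$, and $h$ is built from basic functions by binary minima and maxima. If $x$ has $d$ coordinates, we put
$$[g]_\eta=\{x\in[-1,1]^d:g(x;\eta)\leq0\}.$$
\end{deff}

For fixed $\eta$ a term is continuous in $x$, so $[g]_\eta$ is compact. Negating a term, adding a constant or rescaling a free variable gives a term of the same depth. The minimum or maximum of finitely many terms with the same sequence of operations $\mu_1,\ldots,\mu_\nu$ is again a term with that sequence. To see this, make their bound variables disjoint and move the operations outside, one block at a time. Basic functions may be included among these terms.

Each construction below forms a number of copies of a term which is polynomial in its number of variables, and we perform $O(\nu)$ constructions. So for fixed $\nu$ they take polynomial time. Moreover, the final numbers of variables, of parameters and of copies of $F$ are polynomial in $n$.

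We first replace the quantifiers over $\R$ by minima and maxima over cubes.

\begin{lema}\label{l:trace}
One can construct a term $g$ of depth $\nu$ such that, for $\eta$ infinitesimal over $\R$ and every $x\in\R^{n_0}$, we have $x\in X$ if and only if $g(x;\eta)\leq0$.
\end{lema}
\begin{proof}
Say that such a $g$ \emph{describes} $X$. This is a first-order statement, so it remains true over any elementary extension of $\mathcal R$.

To describe the set defined by $F$, write $F$ with $\wedge$ and $\vee$ from atoms $\pm f_j\leq0$ and $\pm f_j<0$. Replace these atoms by $\pm f_j$ and $\pm f_j+\theta$, where $\theta$ is a parameter, and replace $\wedge,\vee$ by $\max,\min$.

If $g$ describes a set, then $\theta-g$ describes its complement, where $\theta$ is a new smallest parameter. Indeed, for real $x$ the value $g(x;\eta)$ lies in $\R\langle\eta\rangle$, so it is positive if and only if it is at least $\theta$.

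It remains to treat projections. Let $g$ describe $V\subset\R^d\times\R^k$, and put
$$g'(x;\eta^0,\ldots,\eta^k,\rho)=\min_{y\in[-1,1]^k}\ \max_{0\leq i\leq k}g(x,y/\rho;\eta^i).$$
Let the parameters form an infinitesimal tuple and let $x$ be real. If $(x,y)\in V$ for a real $y$, then $\rho y$ witnesses $g'(x)\leq0$. If there is no such $y$, then there is none in $\R\langle\rho\rangle$. Hence, for $\eta$ infinitesimal over $\R\langle\rho\rangle$, the closed set
$$Z_\eta=\{y\in[-1,1]^k:g(x,y/\rho;\eta)\leq0\}$$
has no point in $\R\langle\rho\rangle$. By Lemma \ref{l:abs}, $\bigcap_iZ_{\eta^i}=\emptyset$, that is, $g'(x)>0$. So $g'$ describes the projection of $V$.
\end{proof}

Lemma \ref{l:trace} only controls the real points. The next result controls the topology.

\begin{prop}\label{p:retract}
One can construct a term $g^*$ of depth $\nu$ such that, for small $\eta$, the set $X$ is homotopy dominated by $[g^*]_\eta$. Moreover, $X$ is empty if and only if $[g^*]_\eta$ is.
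\end{prop}
\begin{proof}
Write $d=n_0$ and let $g$ describe $X$. Subtracting a new smallest parameter, we may assume that $g<0$ at the real points of $X$ and $g>0$ at all other real points. Again this persists in elementary extensions. Put
$$g^*(x)=\min_{0\leq a\leq d}\ \max_{0\leq b\leq d}g(x/\rho;\eta^{ab}),$$
where the blocks $\eta^{ab}$ are taken in any order and $\rho$ is the largest parameter. Let the parameters be infinitesimal and put $Y=\rho^{-1}[g^*]$, a subset of $D=[-1/\rho,1/\rho]^d$.

Identify $\R^d$ with the interior of a cube, and triangulate the cube compatibly with its interior and with $X$. The core and the star of $X$ give $\R$-definable sets $C\subset X\subset N\subset\R^d$. Here $C$ is compact, $N$ is open, and both inclusions are equivalences. We claim that $C\subset Y\subset N$.

Apply Lemma \ref{l:abs} over $\R\langle\rho\rangle$ to the family $\{x\in D\setminus N:g(x;\eta)\leq0\}$. It shows that, for each $a$, no point of $D\setminus N$ satisfies $g(x;\eta^{ab})\leq0$ for all $b$. So $Y\subset N$. Next apply it to $\{x\in C:g(x;\eta)\geq0\}$. It shows that a point of $C$ satisfies $g(x;\eta^{ab})\geq0$ for at most $d$ pairs $(a,b)$. Hence for some $a$ it does so for no $b$. Since $C\subset D$, we get $C\subset Y$.

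The inclusions $C\subset Y\subset N$ also hold for small real parameters, and the result follows. If $X$ is empty then so is $N$.
\end{proof}

The next step is the method of \cite{GVZ} and \cite{BZ}, which alternates fibrewise joins with Alexander duality. We include the proof because we need it with parameters.

\begin{lema}\label{l:join}
Given a term $g$ of depth $\nu$ with at least one free variable, one can construct a term $h$ of depth $0$ with the following property. For small parameters, the Betti numbers of $[g]$ can be computed in polynomial time from those of $[h]$, and $b([g])\leq b([h])$.
\end{lema}
\begin{proof}
We use induction on $\nu$. Let $Y=[g]_\eta\subset[-1,1]^d$, with $\eta$ real.

Suppose first that $g(x)=\min_{z\in K}g_1(x,z)$, where $K$ is a cube. Put $p=d+1$ and
$$g'(x,z^0,\ldots,z^p)=\min_{0\leq i\leq p}g_1(x,z^i).$$
This is a term of depth $\nu-1$, and $[g']_\eta$ projects onto $Y$. For $x\in Y$ the set $A=\{z\in K:g_1(x,z)\leq0\}$ is nonempty. The fibre $U$ over $x$ consists of the tuples in $K^{p+1}$ with some coordinate in $A$. Thus $(K^{p+1},U)$ is the $(p+1)$-th power of the pair $(K,A)$. Since $H_0(K,A)=0$, the K\"unneth formula gives $H_j(K^{p+1},U)=0$ for $j\leq p$. Hence $\tilde H_j(U)=0$ for $j<p$. By the Vietoris--Begle theorem \cite[6.9.15]{Sp}, $b_j(Y)=b_j([g']_\eta)$ for $j\leq d$. These are all the Betti numbers of $Y$.

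Suppose now that $g$ begins with a maximum. Let $\tilde g(x)=\max(g(x),\|x\|_\infty-1)$ and $g'(x)=\theta-\tilde g(2x)$, where $\theta$ is a new smallest parameter. Then $g'$ is a term of depth $\nu$ which begins with a minimum. By triviality of $\tilde g$ over small positive values, the set
$$2[g']=\{x\in[-2,2]^d:\tilde g(x)\geq\theta\}$$
is a deformation retract of $[-2,2]^d\setminus Y$ for small $\theta$. The latter is a deformation retract of $\R^d\setminus Y$. Alexander duality gives $b_j(Y)=\tilde b_{d-1-j}([g'])$ for $0\leq j<d$, and $b_j(Y)=0$ for $j\geq d$. So we are reduced to the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pf}]
Pfaffian functions on $\R^n$ are definable in an o-minimal structure \cite{Wi}. By Proposition \ref{p:retract} and Lemma \ref{l:join}, $b(X)\leq b([h]_\eta)$ for a term $h$ of depth $0$ and a suitable real $\eta$. The set $[h]_\eta\subset\R^{n'}$ is compact, and it is defined by a positive Boolean combination of $s'$ non-strict Pfaffian inequalities. Each copy of $F$ contributes at most $4s$ of them, and one copy of the chain in rescaled variables. The remaining inequalities are affine. So there is a common chain of order $\ell'$ and degree $(\alpha,\beta)$, where
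$$n'\leq n^{c'},\qquad s'\leq sn^{c'},\qquad\ell'\leq\ell n^{c'}$$
and $c'$ depends only on $\nu$. By Zell's bound \cite{Ze}, the total Betti number of such a set is at most $2^{(\ell')^2}(2n's'\alpha\beta)^{O(n'+\ell')}$. The theorem follows.
\end{proof}

For Theorem \ref{t:toda} one difficulty remains. How small the parameters must be depends on the real coefficients of the input, so we cannot simply substitute numbers for them. In the language of \cite{BC}, we are left with a string of infinitesimal quantifiers. We eliminate them by letting the homology of a non-closed set perform the limit.

\begin{lema}\label{l:cone}
Let $D$ be a cube and let $\{Z_t\}_{0<t\leq1}$ be a definable family of arbitrary subsets of $D$. Put
$$Z^\sharp=\{(x,t,u)\in D\times[0,1]^2:(t>0\wedge x\in Z_t)\vee(t=u=0)\vee(u=1)\}.$$
Then $\tilde b_{j+1}(Z^\sharp)=\tilde b_j(Z_t)$ for small $t$ and all $j\geq-1$.
\end{lema}
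\begin{proof}
Let $V=\{(x,t):0<t\leq1,\ x\in Z_t\}$ and $V^+=V\cup(D\times\{0\})$. The open part $\{u>0\}$ of $Z^\sharp$ deformation retracts onto the cube $\{u=1\}$. The open part $\{u<1\}$ deformation retracts onto $V^+\times\{0\}$. Their intersection is $V\times(0,1)$. Excising twice, we get
$$\tilde H_{j+1}(Z^\sharp)\cong H_{j+1}(V^+,V)\cong H_{j+1}(V^+_{\leq t},V_{\leq t})$$
for every $t>0$, where the subscript denotes the part over $[0,t]$. For small $t$ we have $V_{\leq t}\simeq Z_t$ by triviality. Also $V^+_{\leq t}$ is contractible, by Lemma \ref{l:limit} applied to the family $D\times[0,t]$ and to $Y=V^+$. Hence the last group is $\tilde H_j(Z_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:toda}]
Polynomials are written as sums of monomials, with exponents in unary. Add a dummy free variable to the sentence, so that it defines $X=\R$ if it is true and $X=\emptyset$ if it is false. By Proposition \ref{p:retract}, it is true if and only if $b_0([g^*])>0$ for small parameters. By Lemma \ref{l:join}, this can be decided from the Betti numbers of $[h]_\eta$ for small $\eta=(\eta_1,\ldots,\eta_r)$, where $h$ has depth $0$. After clearing denominators, which are monomials in $\eta$, the family $[h]_\eta$ is given by a quantifier-free formula of polynomial size.

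Apply Lemma \ref{l:cone} with $t=\eta_1$, for each value of $(\eta_2,\ldots,\eta_r)$. Apply it to the resulting family with $t=\eta_2$, and so on. Each step adds two coordinates and uses the previous formula exactly once, so the size stays polynomial. After $r$ steps we have a quantifier-free formula with no parameters $\eta$ left. It defines a set $Z$ with
$$\tilde b_{j+r}(Z)=\tilde b_j([h]_\eta)$$
for small $\eta$ and all $j\geq-1$. This proves the first assertion.

Every language in $\mathrm{PH}_\R$ reduces in polynomial time to the truth of prenex sentences with a fixed number of blocks and polynomials of bounded degree \cite[Ch.~21]{BCSS}. Whether a given point satisfies a given quantifier-free formula is decidable in polynomial time. Hence, after padding with zero coordinates, the map sending such a formula to the Poincar\'e polynomial of the set it defines belongs to $\#\mathrm{P}^\dagger_\R$. One call to it on the formula for $Z$ decides the language.
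\end{proof}

\end{document}
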